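\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Edges in diameter-3-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A graph of diameter $k$ is diameter-$k$-critical if none of its proper
  spanning subgraphs has diameter $k$. Now that the Murty--Simon conjecture
  is proved, the first diameter for which the maximum number of edges is
  unknown is 3. A 1981 conjecture of Krishnamoorthy and Nandakumar predicts
  $(\frac18+o(1))n^2$, and the best upper bound has been the
  $(\frac16+o(1))n^2$ of Loh and Ma. We prove an upper bound of
  $(\frac17+o(1))n^2$, which closes more than half of the gap.

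  We do not reach the conjectured constant in general. We do prove it for
  all graphs that have a near-perfect matching whose edges lie in $o(n^2)$
  triangles, a class containing conjectured extremal graphs of both known
  kinds.
\end{abstract}

\section{Introduction}

The \emph{distance} $\dist(x,y)$ between two vertices of a graph is the
number of edges in a shortest path joining them, and the \emph{diameter} is
the largest distance. A graph is \emph{diameter-$k$-critical} if it has
diameter $k$ and loses this property whenever an edge is deleted. The
central extremal question about these graphs is how many edges they can
have on $n$ vertices.

For $k=2$, Plesn\'ik \cite{Pl} and Murty and Simon (see \cite{CH})
conjectured that the answer is $\lfloor n^2/4\rfloor$. After partial
results in \cite{Pl,CH,Fan}, F\"uredi \cite{Fu} proved this for large $n$,
and Das and Fox \cite{DF} recently gave a proof for all $n$. For $k\ge3$,
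Krishnamoorthy and Nandakumar \cite{KN} proposed a candidate for the
extremal graph. In diameter 3 it belongs to the first family below. The
second example is due to Loh and Ma \cite{LM}, and variants of it were
found by Wang, Zhang and Zhu \cite{WZZ}.

\begin{constr}\label{constr}
  The following graphs are diameter-3-critical, with $n^2/8+O(n)$ edges.
  \begin{description}
    \item[(a)] Take nonempty disjoint sets $V_0,V_1,V_2,V_3$ with
      $|V_1|=|V_2|=n/4$ and $|V_0|+|V_3|=n/2$. Join $V_0$ completely to
      $V_1$, join $V_2$ completely to $V_3$, and match $V_1$ to $V_2$.
    \item[(b)] Attach a pendant edge to each vertex of $K_{n/2}$.
  \end{description}
\end{constr}

In asymptotic form, the first case of their conjecture is as follows.

\begin{conj}\label{conj}
  (Krishnamoorthy--Nandakumar \cite{KN}) A diameter-3-critical graph on $n$
  vertices has at most $\frac{n^2}{8}+o(n^2)$ edges.
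\end{conj}

Loh and Ma \cite{LM} proved the bound $\frac{n^2}{6}+o(n^2)$. Wang, Zhang
and Zhu \cite{WZZ} extended it to $\frac{n^2}{2k}+o(n^2)$ for each fixed
$k\ge3$, which leaves the constant for $k=3$ unchanged. Both proofs assign
to almost every edge some pairs of vertices with disjoint neighborhoods.
They then apply F\"uredi's inequality \cite{Fu} that the number of such
pairs plus the number of edges is at most $n^2/2$. This accounts for three
pairs per edge, while Conjecture \ref{conj} asks for four. Our main result
finds three and a half.

\begin{thm}\label{thm:main}
  If $G$ is a diameter-3-critical graph on $n$ vertices, then
  $e(G)\le\frac{n^2}{7}+o(n^2)$.
\end{thm}

The proof counts the pairs of vertices that are not assigned to any edge,
which we call free. F\"uredi's inequality detects free pairs only as the
ends of two-edge paths, and there may be very few of those when most edges
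lie in large cliques. We show that triangles force free pairs too. The main
difficulty is that one free pair can be found separately from each of its
two vertices. At distance 3 we show that every such collision creates
another free pair, which may collide in its turn, and a fixed point
argument shows that nothing is lost in the end.

Our second result gives the conjectured constant under an additional
hypothesis.

\begin{thm}\label{thm:matching}
  Let $G$ be a diameter-3-critical graph on $n$ vertices, and let $M$ be a
  matching in $G$ which misses $s$ vertices. If $\tau$ triangles of $G$
  contain an edge of $M$, then
  \[
    e(G)\le\frac{n^2}{8}+\frac{sn}{2}+\tau+o(n^2).
  \]
  In particular, Conjecture \ref{conj} holds when $s=o(n)$ and
  $\tau=o(n^2)$.
\end{thm}

This is asymptotically tight. Construction \ref{constr}(b) has a matching
with $s=\tau=0$, and so does Construction \ref{constr}(a) when
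$|V_0|=|V_3|$.

Section \ref{sec:free} assigns pairs of vertices to edges and gives a test
for a pair to be free. Theorem \ref{thm:main} is proved in Section
\ref{sec:main}, and Theorem \ref{thm:matching} in Section
\ref{sec:matching}. Throughout, $G$ is a diameter-3-critical graph on $n$
vertices. Distances are always measured in $G$, and a \emph{geodesic} is a
shortest path of $G$. We write a path by listing its vertices.

\section{Critical paths and free pairs}\label{sec:free}

\begin{defi}
  An edge $e$ \emph{controls} a pair $\{x,y\}$ of distinct vertices if $e$
  lies on every geodesic between $x$ and $y$.
\end{defi}

A pair is controlled by at most three edges. If $e$ controls the ends of a
geodesic $P$, then it controls the ends of each subpath of $P$ containing
$e$, since otherwise that subpath could be replaced by one avoiding $e$.

For each edge $e$, fix two vertices which are not joined by any path of
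length at most 3 in $G-e$, and fix a geodesic $P_e$ between them. We call
$P_e$ the \emph{critical path} of $e$. Its ends are controlled by $e$.
Unless $P_e=e$, we can write $e=uv$ so that one of the following holds.
\begin{description}
  \item[Type A:] $P_e=xuvy$.
  \item[Type B:] $P_e=uvwy$.
  \item[Type C:] $P_e=uvy$.
\end{description}
An edge of type B or C is an \emph{arc}, with \emph{tail} $u$ and
\emph{target} $y$, and we direct it as $u\to v$. Each edge of type A is
given an arbitrary direction, but is not called an arc.

We first discard $o(n^2)$ edges, using the triangle removal lemma.

\begin{thm}\label{thm:RS}
  (Ruzsa--Szemer\'edi \cite{RS}) A graph with $N$ vertices and $o(N^3)$
  triangles has a set of $o(N^2)$ edges meeting all of its triangles.
\end{thm}

This use of it originates with F\"uredi \cite{Fu}. Part (i) of the next
lemma is essentially contained in \cite{LM,WZZ}.

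\begin{lem}\label{lem:clean}
  There is a spanning subgraph $H$ of $G$ with $e(G)-e(H)=o(n^2)$, all of
  whose edges have type A, B or C, such that the following hold.
  \begin{description}
    \item[(i)] If $e\in E(H)$ controls $\{x,y\}$, then no geodesic between
      $x$ and $y$ contains any other edge of $H$.
    \item[(ii)] If an arc of $H$ has tail $u$ and target $y$, and
      $yt\in E(H)$, then $\dist(u,t)=3$.
  \end{description}
\end{lem}

\begin{proof}
  An edge with $P_e=e$ lies in no 4-cycle, so there are $O(n^{3/2})$ such
  edges \cite{KST}. Call an edge \emph{light} if it controls at most
  $\sqrt n$ pairs. All but $O(n^{3/2})$ edges are light. Let $L_i$ be the
  set of pairs at distance $i$ that are controlled by a light edge.

  We define tripartite graphs $J_1,J_2,J_3$, each on three copies $X,Z,Y$
  of $V(G)$. Let $x\in X$, $z\in Z$ and $y\in Y$. For $i=1,2$, the graph
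  $J_i$ has the edge $xz$ when $\{x,z\}\in L_i$, the edge $zy$ when
  $\{z,y\}\in L_1$, and the edge $xy$ when $\{x,y\}\in L_{i+1}$. The graph
  $J_3$ is defined like $J_2$, except that $xy$ is an edge when $x$ and $y$
  are the tail and target of a light arc of type C.

  If $xzy$ is a triangle of $J_1$ or $J_2$, then $z$ is on a geodesic from
  $x$ to $y$. A light edge controlling $\{x,y\}$ must then control
  $\{x,z\}$ or $\{z,y\}$, so there are at most $2\sqrt n$ choices of $z$
  for given $x,y$. For $J_3$, we use the following fact.
  \begin{quote}
    $(*)$ If $e$ has type C, with tail $x$ and target $y$, and $z$ is
    adjacent to $y$ with $\dist(x,z)=2$, then $e$ controls $\{x,z\}$.
  \end{quote}
  Indeed, a geodesic from $x$ to $z$ followed by $zy$ is a walk of length
  3 from $x$ to $y$. It must use $e$, and $e\ne zy$. Thus each $J_i$ has
  $O(n^{5/2})$ triangles. By Theorem \ref{thm:RS}, there is a set $S$ of
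  $o(n^2)$ pairs of vertices of $G$ such that every triangle of every $J_i$
  uses a pair from $S$. Let $H$ consist of the light edges $e$ with
  $P_e\ne e$ which control no pair in $S$.

  Suppose (i) fails, and let $f\ne e$ be an edge of $H$ on such a geodesic.
  Take the subpath with first edge $e$ and last edge $f=q'q$, and let $p$
  and $q$ be its ends. Then $e$ controls $\{p,q'\}$ and $\{p,q\}$, while
  $f$ controls $\{q',q\}$. These pairs form a triangle of $J_1$ or $J_2$
  avoiding $S$, a contradiction.

  Suppose (ii) fails for the arc $e$. If $\dist(u,t)<\dist(u,y)$, then $ty$
  lies on a geodesic from $u$ to $y$, contrary to (i). Otherwise $e$ has
  type C and $\dist(u,t)=2$. By $(*)$, the vertices $u,t,y$ give a triangle
  of $J_3$ avoiding $S$, again a contradiction.
\end{proof}

From now on, $N(x)$ and $d_x$ denote the neighborhood and degree of $x$
\emph{in $H$}.

\begin{defi}
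  An edge $e\in E(H)$ \emph{owns} the pair of ends of each subpath of $P_e$
  that contains $e$. A pair of distinct vertices with no owner is
  \emph{free}.
\end{defi}

Edges of types A, B and C own four, three and two pairs respectively. An
edge controls the pairs that it owns, so by Lemma \ref{lem:clean}(i) no
pair has two owners. Every pair owned by an arc contains its tail.

\begin{lem}\label{lem:basic}
  \begin{description}
    \item[(a)] If a geodesic between $x$ and $y$ contains $f\in E(H)$, then
      $\{x,y\}$ is free or owned by $f$. In particular, it is free if two
      different edges of $H$ lie on geodesics between $x$ and $y$.
    \item[(b)] If $uv$ owns $\{u,s\}$ and $z\in N(u)\setminus\{v\}$, then
      $\dist(z,s)\ge\dist(u,s)$.
    \item[(c)] If an arc $uv$ of $H$ has tail $u$ and target $y$, and
      $z\in N(u)\setminus\{v\}$, then $\dist(z,y)=3$. In particular, no
      triangle of $H$ contains an edge of type C.
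  \end{description}
\end{lem}

\begin{proof}
  Part (a) follows from Lemma \ref{lem:clean}(i). If (b) failed, some
  geodesic from $u$ to $s$ would start with $uz$ and so avoid $uv$. For
  type B, part (c) follows from (b). For type C, a path of length at most 2
  from $z$ to $y$ cannot pass through $u$. Adding $uz$ to it would give a
  path of length at most 3 from $u$ to $y$ avoiding $uv$, which is
  impossible.
\end{proof}

\section{The general upper bound}\label{sec:main}

In this section, we prove Theorem \ref{thm:main}. Let $H$ have $m$ edges,
of which $m_A$, $m_B$ and $m_C$ have the respective types. Let $\Omega_2$
be the number of \emph{ordered} free pairs at distance at most 2, and let
$\Omega_3$ be the number at distance 3. Then
\begin{equation}\label{eq:count}
  n(n-1)=8m_A+6m_B+4m_C+\Omega_2+\Omega_3 .
\end{equation}
We bound $\Omega_2$ and $\Omega_3$ separately.

\subsection{Free pairs at distance at most 2}

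For $u\in N(x)$, let $q(x,u)$ be the maximum of $|N(c)\setminus N(x)|$ over
all $c\in\{u\}\cup(N(x)\cap N(u))$. Let $r(x,u)$ be the number of vertices
$v\in N(x)\cap N(u)$ such that $vx$ is an arc with tail $v$, and $v$ is an
interior vertex of $P_{uv}$. Put
\[
  Q=\sum_x\sum_{u\in N(x)}\frac{q(x,u)}{d_x},
  \qquad
  R=\sum_x\sum_{u\in N(x)}\frac{r(x,u)}{d_x}.
\]

\begin{lem}\label{lem:two}
  $\Omega_2\ge Q+R-n$.
\end{lem}

\begin{proof}
  Fix $x$ and $u\in N(x)$, and let $c$ attain the maximum in $q(x,u)$. If
  $z\in N(c)\setminus N(x)$ and $z\ne x$, then either $xz$ is an edge of
  $G$ outside $H$, or $xcz$ is a geodesic with two edges in $H$. In both
  cases $\{x,z\}$ is free.

  For each $v$ counted by $r(x,u)$, there is a subpath $uvw$ of $P_{uv}$.
  By Lemma \ref{lem:basic}(b), $xvw$ is a geodesic. The pair $\{x,w\}$ does
  not contain the tail of $vx$, so it is free by Lemma \ref{lem:basic}(a).
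  Different vertices $v$ give different vertices $w$, because $uv$ owns
  $\{u,w\}$. Moreover, $w\notin N(c)$. This is clear if $c=u$, and
  otherwise the geodesic $ucw$ would make $\{u,w\}$ free.

  Hence $x$ lies in at least $q(x,u)+r(x,u)-1$ free pairs at distance at
  most 2. Average over $u\in N(x)$ and sum over the non-isolated vertices
  $x$.
\end{proof}

\subsection{Free pairs at distance 3}

\begin{defi}
  A \emph{request} is a pair $(e,z)$, where $e=uv$ is an arc of $H$ with
  tail $u$, and $z\in N(u)\setminus\{v\}$, of one of the following kinds.
  \begin{itemize}
    \item In a \emph{B-request}, $uv$ and $uz$ both have type B and tail
      $u$, and $vz$ is an edge of $H$ directed as $v\to z$. Its weight is
      $\gamma(e,z)=1/\max(d_u,d_v,d_z)$.
    \item In a \emph{C-request}, $e$ has type C. Its weight is
      $\gamma(e,z)=1/\max(2d_u,d_z)$.
  \end{itemize}
  Let $\Gamma_B$ and $\Gamma_C$ be the total weights of the two kinds.
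\end{defi}

If $y$ is the target of $e$, then $\{z,y\}$ turns out to be free. Averaging
as in Lemma \ref{lem:two} would give $\Omega_3\ge\Gamma_B+\Gamma_C$, using
the ordered pairs $(z,y)$. We would like to use the pairs $(y,z)$ as well,
but other requests may have taken them. The key lemma says that the factor
of two can be gained regardless.

\begin{lem}\label{lem:three}
  $\Omega_3\ge2(\Gamma_B+\Gamma_C)$.
\end{lem}

To prove it, we record along with each free pair the first step of a
geodesic. A \emph{route} is a triple $(x,t,s)$ such that $\{x,s\}$ is a
free pair at distance 3, $t\in N(x)$, and $\dist(t,s)=2$.

Let $(e,z)$ be a request, where $e=uv$ has tail $u$ and target $y$. Its
\emph{home} is the triple $(z,v,y)$ for a B-request, and $(z,u,y)$ for a
C-request. For each route of the form $(y,t,z)$, its \emph{detour at $t$}
is the triple
\[
  \begin{cases}
    (u,v,t) & \text{for a C-request,}\\
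    (u,z,t) & \text{for a B-request, if $t$ is not the target of $uz$,}\\
    (v,z,t) & \text{for a B-request, if $t$ is the target of $uz$.}
  \end{cases}
\]
A detour of the last form is \emph{exceptional}.

\begin{lem}\label{lem:routes}
  All homes and detours are routes.
\end{lem}

\begin{proof}
  We use Lemma \ref{lem:basic}(a) throughout. By Lemma \ref{lem:basic}(c),
  $\dist(z,y)=3$. For a C-request, the geodesic $zuvy$ has two edges in
  $H$, so $\{z,y\}$ is free. For a B-request with $P_e=uvwy$, the geodesic
  $zvwy$ shows that only $vz$ could own $\{z,y\}$. If $vz$ is an arc, then
  its tail $v$ is not in this pair. If $vz$ has type A, then the only pair
  at distance 3 that it owns avoids $z$. So homes are routes.

  Now let $(y,t,z)$ be a route. By Lemma \ref{lem:clean}(ii),
  $\dist(u,t)=3$. For a C-request, $uvyt$ is a geodesic with two edges in
  $H$, so $(u,v,t)$ is a route. For a B-request, $uz$ starts a geodesic
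  from $u$ to $t$, since $\dist(z,t)=2$. So $(u,z,t)$ is a route unless $t$
  is the target of $uz$. In that case, Lemma \ref{lem:basic}(c) applied to
  $uz$ gives $\dist(v,t)=3$. Then $vz$ starts a geodesic from $v$ to $t$,
  and $yt$ lies on the geodesic $vwyt$. Hence $\{v,t\}$ is free, and
  $(v,z,t)$ is a route.
\end{proof}

A \emph{load} is a nonnegative function $F$ on routes, extended by zero to
other triples. We write $|F|$ for the sum of its values, and a dot for
summation over one coordinate. A load is \emph{feasible} if
\[
  F(x,\cdot,s)\le1
  \qquad\text{and}\qquad
  F(x,t,\cdot)\le1
\]
for all $x,t,s$. Let $F_0$ be the load obtained by placing the weight of
every request on its home. Given a load $F$, let $\Phi(F)$ be the load
obtained by placing the amount $\gamma(e,z)F(y,t,z)$ on the detour of
$(e,z)$ at $t$, for every request and each of its detours. Amounts placed
on the same route are added.

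\begin{lem}\label{lem:feasible}
  If $F$ is feasible, then so is $F'=F_0+\Phi(F)$.
\end{lem}

\begin{proof}
  First fix $x$ and $s$. We group the contributions to $F'(x,\cdot,s)$, and
  label each group with a vertex $b\in N(x)$.
  \begin{enumerate}
    \item The home of a request $(e,x)$, where $e$ has tail $b$ and target
      $s$. Here $e$ is the owner of $\{b,s\}$, so it is determined by $b$.
      The contribution is at most $1/d_x$.
    \item The non-exceptional detours at $s$ of the requests $(e,z)$, where
      $e=xb$ has tail $x$. If $y$ is the target of $e$, then together they
      contribute at most $F(y,s,\cdot)/d_x\le1/d_x$.
    \item The exceptional detour of a request $(e,z)$, where $e=bx$ has
      tail $b$, and $s$ is the target of $bz$. Here $bz$ is the owner of
      $\{b,s\}$, so $z$ is determined by $b$. The contribution is at most
      $1/d_x$.
  \end{enumerate}
  No label occurs in two of these cases. Cases 2 and 3 direct $xb$ in
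  opposite ways. If Cases 1 and 3 both occurred, the owner $bz$ of
  $\{b,s\}$ would have type B, and the two requests would require $z\to x$
  and $x\to z$ respectively. Finally, Case 2 gives a vertex $y\in N(s)$
  with $\dist(b,y)\le2$, which Lemma \ref{lem:clean}(ii) forbids in Case 1.
  There are $d_x$ possible labels, so $F'(x,\cdot,s)\le1$.

  Next fix $x$ and $t\in N(x)$. Let $\kappa=|N(x)\cap N(t)|$, and let
  $\ell$ be the number of arcs of $H$ of type C with tail $t$. These arcs
  lie in no triangle of $H$, so $\kappa+\ell\le d_t$. Since
  $F(y,\cdot,z)\le1$ for all $y,z$, the total amount placed on the detours
  of any one request is at most its weight.

  A triangle of $H$ supports at most one B-request $(uv,z)$. The home of
  this request begins with $(z,v)$, and its detours begin with $(u,z)$ or
  $(v,z)$. It therefore contributes to $F'(x,t,\cdot)$ only if the triangle
  contains $xt$, and then it contributes at most its weight, which is at
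  most $1/d_t$. So B-requests contribute at most $\kappa/d_t$. Homes of
  C-requests contribute at most $\ell/(2d_t)$. Detours of C-requests
  contribute only if $xt$ has type C and tail $x$, and then they contribute
  at most $d_x\cdot\frac1{2d_x}=\frac12$. In that case $\kappa=0$. So
  $F'(x,t,\cdot)\le1$ in all cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
  Start from the zero load and repeatedly apply the map
  $F\mapsto F_0+\Phi(F)$. By Lemma \ref{lem:feasible}, all iterates are
  feasible, including $F_0$. As $\Phi$ is linear with nonnegative
  coefficients, they increase to a feasible load $F$ with $F=F_0+\Phi(F)$.

  For each ordered free pair $(y,z)$ at distance 3, put
  \[
    f(y,z)=F(y,\cdot,z),\qquad g(y,z)=F_0(z,\cdot,y).
  \]
  Then $g(y,z)$ is the total weight of the requests $(e,z)$ in which $e$
  has target $y$. Hence $\sum fg=|\Phi(F)|$. Both $f$ and $g$ take values
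  in $[0,1]$, so $f+g-fg\le1$. Summing over all these pairs gives
  \[
    \Omega_3\ge|F|+|F_0|-|\Phi(F)|=2|F_0|=2(\Gamma_B+\Gamma_C).\qedhere
  \]
\end{proof}

\subsection{Combining the estimates}

For a triangle $T$ of $H$, let $D(T)$ be the largest degree of its
vertices. For an edge $xu$ of $H$, let
\[
  \varepsilon(xu)=\frac{d_x}{d_u}+\frac{d_u}{d_x}-2
  =\frac{(d_u-d_x)^2}{d_xd_u}.
\]
Put $\Theta=\sum_T1/D(T)$ and $\mathcal E=\sum_e\varepsilon(e)$, where the
sums run over the triangles and edges of $H$.

\begin{lem}\label{lem:triangles}
  $2m_A+R+2\Gamma_B\ge3\Theta$.
\end{lem}

\begin{proof}
  We distribute the left side among the triangles, measuring what $T$
  receives in units of $1/D(T)$. An edge $uv$ of type A lies in at most
  $d_u$ triangles, each with $D(T)\ge d_u$, so it can give two units to
  each of them. The term $R$ gives $T$ at least one unit for each vertex of
  $T$ which is the tail of an arc of $T$ and is interior to the critical
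  path of its other edge in $T$. The term $2\Gamma_B$ gives $T$ two units
  if two arcs of $T$ have the same tail.

  Recall that $T$ has no edge of type C. If it has at least two edges of
  type A, it receives at least four units. Suppose it has exactly one,
  which gives two units. Then either an end of that edge is the tail of an
  arc of $T$, giving one more unit, or the two arcs have the same tail,
  giving two more. Finally, suppose all edges of $T$ have type B. If $T$ is
  a directed cycle, it receives three units from $R$. Otherwise, it
  receives one from $R$ and two from $2\Gamma_B$.
\end{proof}

\begin{lem}\label{lem:edges}
  $Q+3\Theta\ge m+m_C+\mathcal E$.
\end{lem}

\begin{proof}
  Consider an edge $xu$ of $H$ with $d_x\le d_u$. Let $K=N(x)\cap N(u)$ and
  $\kappa=|K|\le d_x$. Since $q(x,u)\ge d_u-\kappa$, we have
  \[
    \frac{q(x,u)}{d_x}
    \ge1-\frac{\kappa}{d_u}
      +(d_u-\kappa)\Bigl(\frac1{d_x}-\frac1{d_u}\Bigr)
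    \ge1-\frac{\kappa}{d_u}+\varepsilon(xu).
  \]
  For every $z\in K$ we have $q(u,x)\ge|N(z)\setminus N(u)|\ge D(xuz)-d_u$.
  As $\kappa\le d_u$, it follows that
  \[
    \frac{q(u,x)}{d_u}
    \ge\sum_{z\in K}\frac{D(xuz)-d_u}{d_u^2}
    \ge\frac{\kappa}{d_u}-\sum_{z\in K}\frac1{D(xuz)}.
  \]
  Adding the two inequalities,
  \[
    \frac{q(x,u)}{d_x}+\frac{q(u,x)}{d_u}+\sum_{z\in K}\frac1{D(xuz)}
    \ge1+\varepsilon(xu).
  \]
  If $xu$ has type C, then $K$ is empty and the left side equals
  $d_u/d_x+d_x/d_u=2+\varepsilon(xu)$. Now sum over all edges.
\end{proof}

\begin{lem}\label{lem:C}
  $2\Gamma_C\ge m_C-n-\mathcal E$.
\end{lem}

\begin{proof}
  Consider a C-request $(uv,z)$ with tail $u$, and put $\rho=d_z/d_u$.
  Twice its weight is $\min(1,2/\rho)/d_u$. This equals $1/d_u$ when
  $d_z\le d_u$. It is always at least $(1-\varepsilon(uz))/d_u$, because
  $\rho+3/\rho\ge2\sqrt3>3$. Hence the requests of the arc $uv$ contribute
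  at least
  \[
    1-\frac1{d_u}-\frac1{d_u}\sum_{z\in N(u):\,d_z>d_u}\varepsilon(uz)
  \]
  to $2\Gamma_C$. Each vertex $u$ is the tail of at most $d_u$ arcs, so
  summing over the arcs of type C proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Lemmas \ref{lem:two} and \ref{lem:three}, followed by Lemmas
  \ref{lem:triangles}--\ref{lem:C},
  \begin{align*}
    2m_A+\Omega_2+\Omega_3
    &\ge Q+(2m_A+R+2\Gamma_B)+2\Gamma_C-n\\
    &\ge Q+3\Theta+2\Gamma_C-n\\
    &\ge m+2m_C-2n.
  \end{align*}
  The right side of \eqref{eq:count} equals
  $6m-2m_C+(2m_A+\Omega_2+\Omega_3)$, so $n(n-1)\ge7m-2n$. Therefore
  \[
    e(G)=m+o(n^2)\le\frac{n^2}{7}+o(n^2).\qedhere
  \]
\end{proof}

\section{Graphs with a large matching}\label{sec:matching}

In this section, we prove Theorem \ref{thm:matching}. We compare a pair of
vertices with the pairs obtained by switching one of them along the
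matching. Das and Fox \cite{DF} use such switches in diameter 2.

Delete the edges of $M$ from $H$. This costs at most $n/2$ edges and
preserves the conclusions of Lemma \ref{lem:clean}. Ownership now refers to
the smaller graph. Give \emph{value} 2 to the pair of ends of each arc of
$H$, and also to the pair of ends of $P_e$ for each arc $e$ of $H$ of type
C. Give value 1 to all other owned pairs, and value 0 to free pairs. Each
edge of $H$ then owns pairs of total value 4.

\begin{lem}\label{lem:switch}
  Suppose $\{p,q\}$ has value 2 and is owned by $e$. Let $qq'\in M$, where
  $q'\ne p$ and $pqq'$ is not a triangle of $G$. Then $\{p,q'\}$ is free or
  owned by $e$.
\end{lem}

\begin{proof}
  If $e=pq$, then $pqq'$ is a geodesic, and Lemma \ref{lem:basic}(a)
  applies. Otherwise, $e$ has type C and $p,q$ are the ends of $P_e$. If
  $\dist(p,q')=3$, then $P_e$ followed by $qq'$ is a geodesic. If
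  $\dist(p,q')\le2$, then a geodesic from $p$ to $q'$ followed by $q'q$ is
  a walk of length at most 3 from $p$ to $q$. This walk uses $e$, and
  $e\ne q'q$. Either way, $e$ lies on a geodesic from $p$ to $q'$, and
  Lemma \ref{lem:basic}(a) applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matching}]
  Let $pp'$ and $qq'$ be two edges of $M$ whose four vertices span no
  triangle of $G$. We claim that the four pairs between them have total
  value at most 4. We may assume that $\{p,q\}$ has value 2, and that $p$
  is the tail of its owner $e$. Then $e$ owns neither $\{p',q\}$ nor
  $\{p',q'\}$. By Lemma \ref{lem:switch}, $\{p',q\}$ is free, and
  $\{p,q'\}$ is free or owned by $e$. If it is free, the claim holds. If it
  is owned by $e$, then Lemma \ref{lem:switch} shows that $\{p',q'\}$
  cannot have value 2, and that $\{p',q'\}$ is free whenever $\{p,q'\}$ has
  value 2. This proves the claim.

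  At most $\tau$ pairs of edges of $M$ span a triangle, and the four pairs
  between two such edges have total value at most 8. The pairs in $M$ are
  free, and at most $sn$ pairs contain an unmatched vertex. Adding all
  values gives
  \[
    4e(H)\le4\binom{|M|}{2}+4\tau+2sn.
  \]
  Since $|M|\le n/2$ and $e(G)=e(H)+o(n^2)$, the theorem follows.
\end{proof}

\medskip
\noindent\textbf{Remark.} Conjecture \ref{conj} remains open. Every free
pair counted in Section \ref{sec:main} is found through an edge of $H$ at
one of its two vertices. In Construction \ref{constr}(a) with $|V_3|=1$, we
may take $H$ to be the complete bipartite graph between $V_0$ and $V_1$.
The pairs inside $V_2$ are then free, but are not found in this way. A
proof of the conjecture along these lines would have to count them as well.

\end{document}
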